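\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ancient solutions with strong absorption]{Classification of ancient solutions to the heat equation with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative ancient solutions of $u_t=\Delta u-u^q$, $0<q<1$, in any dimension. This is the parabolic Alt--Phillips problem with exponent between $1$ and $2$. We show that a solution of polynomial growth is either stationary, or is determined up to translation by an orthogonal projection, a symmetric matrix, and a vector, which appear in its expansion as $t\to-\infty$. All admissible values of these invariants occur. We also obtain all traveling waves of polynomial growth and the asymptotic shape of the free boundary.
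\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rescaling a parabolic equation near a singularity produces \textit{ancient} solutions, whose time interval is unbounded from below. A list of all ancient solutions is therefore a list of all local models. For mean curvature flow, Angenent, Daskalopoulos, and \v Se\v sum \cite{ADS} classified the compact, noncollapsed, uniformly two-convex ancient solutions. Bamler and Lai \cite{BL1}, \cite{BL2} recently classified all ancient flows that are asymptotic to a cylinder, using a matrix and a vector read off from the behavior as $t\to-\infty$. For the semilinear heat equation with a subcritical source, Merle and Zaag \cite{MZ} showed that nonnegative Type I ancient solutions do not depend on the space variable.

In free boundary problems, the same role is played by global solutions. Those of the elliptic obstacle problem were classified by Eberle, Figalli, and Weiss \cite{EFW}. For the parabolic obstacle problem, the self-similar ones were found by Caffarelli, Petrosyan, and Shahgholian \cite{CPS}. For the equation $\Delta u=u^q$ of Alt and Phillips \cite{AP} with $0<q<1$, global solutions are known to be convex (see \cite{WY}); see \cite{SY} for results on the homogeneous ones.

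This paper concerns the parabolic version of that equation,
\begin{equation}\label{eq.u}
u_t=\Delta u-u^q,\qquad u\ge0,\qquad 0<q<1,
\end{equation}
in $\R^n$. Solutions can vanish on open sets, which are called dead cores. Extinction points were studied by Friedman and Herrero \cite{FH} and by Herrero and Vel\'azquez \cite{HV}. Guo and Souplet \cite{GS} proved that, for a large class of data in one dimension, a dead core forms faster than the self-similar rate; exact rates appear in \cite{GW} and \cite{Seki}. The regularity theory in higher dimensions is due to Weiss \cite{Weiss} and to Choe and Weiss \cite{CW}. The blow-up limits at a fixed point are self-similar. Blow-up limits with moving centers need not be self-similar, and they are only known to be ancient solutions of polynomial growth. As far as we know, the time-dependent solutions in this class have not been classified in any dimension. We classify them in all dimensions.

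Put
\[\alpha=\frac1{1-q},\qquad \beta=\frac q{1-q}=\alpha-1,\qquad v=\alpha\,u^{1/\alpha}.\]
On the set $\{v>0\}$, equation \eqref{eq.u} becomes
\begin{equation}\label{eq.v}
v_t=\Delta v+\beta\,\frac{|\nabla v|^2}{v}-1.
\end{equation}
It is invariant under the scaling $v\mapsto\lambda^{-2}v(\lambda x,\lambda^2t)$, and it has the spatially constant solution $v=(-t)_+$. We say that $u$ has \textit{polynomial growth} if $u\le C(1+|x|+|t|)^N$ for some $C$ and $N$. A \textit{global solution} is a solution on $\R^n\times\R$ with polynomial growth.

\begin{theorem}\label{thm.basic}
A solution of \eqref{eq.u} on $\R^n\times(-\infty,0]$ has polynomial growth if and only if $u_t\le0$. In that case, it extends uniquely to a global solution, and $v$ is a convex function of $(x,t)$. Moreover, either $u$ is stationary, or $\lambda^{-2}v(\lambda x,\lambda^2t)\to-t$ locally uniformly in $\{t<0\}$ as $\lambda\to\infty$.
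\end{theorem}

Call a triple $(\Pi,M,b)$ \textit{admissible} if $\Pi$ is the orthogonal projection onto a subspace $E\subset\R^n$, $M$ is a symmetric matrix with $M=\Pi M\Pi$, and $b\in E^\perp$. We write $k=\dim E$ and
\[s=\log(-t),\qquad \omega_k(s)=\frac1{4\beta s}+\frac{(k+4)\log s}{8\beta^2s^2}.\]
Our main result is the following.

\begin{theorem}\label{thm.main}
Let $n\ge1$ and $0<q<1$.
\begin{itemize}
\item[(i)] For each nonstationary global solution there is a unique admissible triple such that, for every $x$,
\[\tfrac12\nabla^2v(x,t)=\omega_k(s)\,\Pi+\frac M{s^2}+o\Big(\frac1{s^2}\Big),\qquad (I-\Pi)\nabla v(x,t)\to b\]
as $t\to-\infty$.
\item[(ii)] Two such solutions have the same triple if and only if they differ by a translation in space-time.
\item[(iii)] Every admissible triple belongs to a nonstationary global solution.
\end{itemize}
\end{theorem}

The invariants also describe the symmetries and the dead core.

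\begin{theorem}\label{thm.shape}
Let $u$ be a nonstationary global solution with triple $(\Pi,M,b)$. Then $v(x,t)=v(\Pi x,t-b\cdot x)$. There is a convex function $T:E\to\R$ such that $\{u=0\}=\{t\ge b\cdot x+T(\Pi x)\}$, and
\[T(x)=(1+o(1))\,\frac{|x|^2}{8\beta\log|x|}\qquad\text{as }x\in E,\ |x|\to\infty.\]
\end{theorem}

For $k=0$, we recover the spatially constant solution and the planar traveling waves. The solutions with $k\ge1$ appear to be new. If $k=n$, the dead core is compact at each time, and for large $t$ it is asymptotically a ball of radius $\sqrt{4\beta t\log t}$. The traveling waves of nonzero speed are exactly the solutions with $b\neq0$. Scaling replaces $(M,b)$ by $(M-\frac{\log\lambda}{2\beta}\Pi,\lambda^{-1}b)$. So, for $n=1$, there are exactly three nonstationary global solutions up to translation, reflection, and scaling. The classification of the stationary solutions is an elliptic problem, which we do not address.

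The convexity statement is proved by blowing up at an almost extremal point, as in \cite{Caffarelli} and \cite{CPS}, and by a concavity maximum principle in the spirit of \cite{Korevaar}. The expansion in Hermite polynomials and the matrix ODE for the neutral mode go back to \cite{FK} and \cite{FL}, and the backward dichotomy to \cite{MZ}. The form of the invariants is modeled on \cite{BL1} and \cite{BL2}. The main difficulty specific to \eqref{eq.u} is that the linearized equation is singular on the free boundary. Convexity confines the free boundary to a region of extremely small Gaussian measure. We then count the resulting error among the unstable modes, a device used for the maximal radius in \cite{ABDS}.

The paper is organized as follows. Theorem \ref{thm.basic} is proved in Section \ref{sec.basic}. In Section \ref{sec.first}, we find the projection $\Pi$, and in Section \ref{sec.neutral} the matrix $M$. In Section \ref{sec.difference}, we analyze the difference of two solutions, which yields the vector $b$ and the uniqueness statement. The solutions are constructed in Section \ref{sec.existence}. Section \ref{sec.boundary} treats the free boundary. Appendix \ref{sec.appendix} contains the version of the Merle--Zaag lemma that we use.

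\section{Basic properties of ancient solutions}\label{sec.basic}

Solutions of \eqref{eq.u} are of class $C^{2,1}$, and are smooth where they are positive. If $u_1$ is a subsolution and $u_2$ a supersolution, then $(u_1-u_2)_+$ is subcaloric. Thus, the comparison principle holds for functions of polynomial growth, and the Cauchy problem is well posed for all positive times in this class. In particular, an ancient solution of polynomial growth has a unique global extension. We also note that $v_\varepsilon:=\alpha(u+\varepsilon)^{1/\alpha}$ satisfies
\begin{equation}\label{eq.veps}
(\partial_t-\Delta)v_\varepsilon\ge\beta\,\frac{|\nabla v_\varepsilon|^2}{v_\varepsilon}-1
\end{equation}
everywhere. For $z=(x,t)$, let $Q_r(z)=\overline{B_r(x)}\times[t-r^2,t]$. The first estimates are of a standard type (cf.\ \cite{CPS}, \cite{CW}).

\begin{lemma}\label{growth}
Let $u$ be a solution in $Q_R(z)$, let $S(r)=\sup_{Q_r(z)}u$, and let $m\ge2\alpha$. Then, for $r\le R$,
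\[S(r)\le C(n,q,m)\,\big(u(z)+r^{2\alpha}+(r/R)^mS(R)\big).\]
\end{lemma}

\textbf{Proof.}
It suffices to show that
\[S(r)\le\max\{C(u(z)+r^{2\alpha}),\,2^{-m}S(2r)\}\]
for $r\le R/2$, since this inequality can be iterated. Suppose it fails along a sequence with $C\to\infty$. Rescale $Q_r(z)$ to $Q_1(0)$ and divide by $S(r)$. The resulting functions are bounded by $2^m$ on $Q_2(0)$. They solve \eqref{eq.u} with the coefficient $r^2S(r)^{q-1}\to0$ in front of $u^q$. A subsequence converges to a nonnegative caloric function which vanishes at the origin and has supremum $1$ on $Q_1(0)$. This violates the strong maximum principle. \qed

\begin{lemma}\label{monotone}
A solution on $\R^n\times(-\infty,0]$ with $u_t\le0$ has polynomial growth.
\end{lemma}

\textbf{Proof.}
By \eqref{eq.veps}, $v_\varepsilon+t+\sigma$ is a positive supersolution of the heat equation for $t\ge-\sigma$. Hence, the integral of $v(\cdot,-\sigma)$ against the heat kernel at time $\sigma$ is at most $v(0,0)+\sigma$. So the mean value of $u^{1/\alpha}$ over $B_{2r}\times[-2r^2,-r^2]$ is at most $C(v(0,0)+r^2)$. Since $u$ is subcaloric, the local maximum principle gives $u\le C(v(0,0)+r^2)^\alpha$ on $B_r\times\{-r^2\}$. By monotonicity, the same bound holds on $Q_r(0)$. \qed

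\medskip
In the rest of this section, $u$ is a global solution.

\begin{lemma}\label{derivatives}
For $i+j\ge1$, we have $|\nabla^i\partial_t^jv|\le C_{i,j}\,v^{1-\frac i2-j}$ on $\{v>0\}$.
\end{lemma}

\textbf{Proof.}
Take $m$ large and let $R\to\infty$ in Lemma \ref{growth}. This gives $v\le C(v(z)+r^2)$ on $Q_r(z)$. After rescaling, we may assume that $v(z)=1$. Then $u$ is bounded on $Q_2(z)$, so it is uniformly H\"older continuous on $Q_1(z)$. It is therefore bounded from below on a smaller cylinder of definite size, where the Schauder estimates apply. \qed

\medskip
Thus, $\sqrt v$ is Lipschitz in $x$, $v$ is Lipschitz in $t$, and $v\le C(1+|x|^2+|t|)$. Any sequence of translates and rescalings of $v$ which is bounded at the origin subconverges to a global solution. The convergence is smooth where the limit is positive. On $\{v>0\}$, consider the linearized operator
\[\cA=\partial_t-\Delta-2\beta\,\frac{\nabla v}v\cdot\nabla+\beta\,\frac{|\nabla v|^2}{v^2}.\]
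For $e\in\R^n$, equation \eqref{eq.v} implies
\begin{equation}\label{eq.A}
\cA v=-1,\qquad\cA v_t=0,\qquad\cA v_{ee}=\frac{2\beta}v\,\Big|\nabla v_e-\frac{v_e}v\nabla v\Big|^2.
\end{equation}

\begin{proposition}\label{signs}
The function $v$ is convex in $x$, and $v_t\le0$. Either $v$ is stationary, or $\inf v_t=-1$.
\end{proposition}

\textbf{Proof.}
The functions $v_{ee}$ and $v_t$ are bounded and scale invariant. Choose points along which one of them approaches its infimum or supremum, and rescale so that $v=1$ at these points. In the limit, we obtain a global solution, again denoted by $v$, for which the extremum is attained at the origin and $v(0,0)=1$.

Suppose that $\inf v_{ee}<0$ for a unit vector $e$. Then $\cA v_{ee}\le0$ at the origin. But \eqref{eq.A} gives $\cA v_{ee}\ge2\beta(v_{ee}-v_e^2)^2>0$ there. Hence $v_{ee}\ge0$ on $\{v>0\}$. As $v\ge0$, this implies that $v$ is convex in $x$.

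Next, suppose that $\theta$ is a positive supremum or a negative infimum of $v_t$. The strong maximum principle gives $v_t\equiv\theta$ on some cylinder $Q_r(0)$. The equation $\cA v_t=0$ forces $\nabla v=0$ on this cylinder, and then \eqref{eq.v} gives $\theta=-1$. \qed

\begin{proposition}\label{convex}
The function $v$ is convex in $(x,t)$.
\end{proposition}

\textbf{Proof.}
Fix $h=(e,a)\in\R^n\times\R$, and let $\delta(z)=2v(z)-v(z+h)-v(z-h)$. Proposition \ref{signs} implies $\delta\le2|a|$. Together with Lemma \ref{derivatives}, it also gives
\begin{equation}\label{eq.delta}
\delta\le Cv^{-\frac12}\quad\text{wherever $v$ is sufficiently large.}
\end{equation}
Suppose that $\delta_0:=\sup\delta>0$. By \eqref{eq.delta}, $v$ is bounded along a maximizing sequence. After passing to a limit of translates, we may assume that $\delta(0)=\delta_0$. In particular, $v(0)>0$.

For $w>0$ and $p\in\R^n$, we have $|\nabla w|^2/w\ge2p\cdot\nabla w-|p|^2w$. Choosing $p=\nabla v/v$ and using \eqref{eq.veps}, we find $\cA(v_\varepsilon(\cdot\pm h))\ge-1$ on $\{v>0\}$. Since $\cA v=-1$, it follows that $\cA\delta\le0$ weakly on $\{v>0\}$. This set contains the half-line $\{0\}\times(-\infty,0)$, because $v_t\le0$. By the strong maximum principle, $\delta\equiv\delta_0$ near the half-line. There, $\cA\delta\le0$ implies $\nabla v=0$, hence $v_t=-1$. So $v(0,t)\to\infty$ as $t\to-\infty$, contrary to \eqref{eq.delta}. \qed

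\begin{proposition}\label{blowdown}
If $v$ is not stationary, then $\lambda^{-2}v(\lambda x,\lambda^2t)\to-t$ smoothly on compact subsets of $\{t<0\}$ as $\lambda\to\infty$.
\end{proposition}

\textbf{Proof.}
By convexity, $\lim_{t\to-\infty}v(x,t)/|t|=\sup_t(-v_t(x,t))$. The left hand side does not depend on $x$, since $\sqrt v$ is Lipschitz in $x$. By Proposition \ref{signs}, it equals $1$. So every subsequential limit $\hat v$ satisfies $\hat v(0,t)=-t$ for $t<0$. Equation \eqref{eq.v} and convexity give $\nabla\hat v(0,t)=0$, hence $\hat v\ge-t>0$. The function $\hat v_t$ attains its minimum $-1$ at each point $(0,t)$. Therefore, $\hat v_t\equiv-1$ and $\nabla\hat v\equiv0$ for $t<0$. \qed

\medskip
This completes the proof of Theorem \ref{thm.basic}.

\section{Asymptotic analysis near the spatially constant solution}\label{sec.first}

Let $y=x/\sqrt{-t}$ and $\tau=-s=-\log(-t)$. A prime denotes $d/d\tau$. For any solution, we define $W$ and $\bar\varphi$ by
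\[u=(-t/\alpha)^\alpha\,(1+W(y,\tau)),\qquad v=(-t)\,(1+\bar\varphi(y,\tau)).\]
Then
\[W_\tau=\cL W+F(W),\qquad\cL=\Delta-\tfrac12\,y\cdot\nabla+1,\]
where $F(r)=\alpha+\beta r-\alpha(1+r)^q$. For $r\ge-1$, this function satisfies
\[|F(r)|\le C\min\{|r|,r^2\},\qquad\big|F(r)-\tfrac q2r^2\big|\le C|r|^3.\]
Moreover, $dF/dr\le\beta$ for $r>-1$, and $dF/dr$ is bounded for $r\ge-\frac12$.

Norms and inner products refer to the probability measure $d\mu=(4\pi)^{-n/2}e^{-|y|^2/4}\,dy$, and $\|\cdot\|=\|\cdot\|_2$. The operator $\cL$ has the eigenvalue $1-\frac l2$ on the space $\cH_l$ of Hermite polynomials of degree $l$. Let $P_l$ be the projection onto $\cH_l$. The space $\cH_2$ consists of the functions $h_A=Ay\cdot y-2\tr A$ with $A$ symmetric. A direct computation gives
\begin{equation}\label{eq.hermite}
P_2(h_Ah_B)=4h_{AB+BA},\qquad|\nabla h_A|^2=4h_{A^2}+8\tr(A^2).
\end{equation}

\begin{lemma}\label{smoothing}
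For $2\le p<\infty$, there are $\sigma_p$ and $C_p$ such that every solution of polynomial growth satisfies $\|W(\tau)\|_{W^{1,p}}\le C_p\|W(\tau-\sigma_p)\|$. Moreover, $\|W(\tau)\|_{W^{1,p}}\le C_p\|W(\tau-\sigma)\|_{W^{1,p}}$ for $0\le\sigma\le\sigma_p$.
\end{lemma}

\textbf{Proof.}
Since $|F(W)|\le C|W|$, we have $|W(\tau)|\le e^{C\sigma}e^{\sigma\cL}|W(\tau-\sigma)|$. The Ornstein--Uhlenbeck semigroup is bounded on $L^p(\mu)$. It is also bounded from $L^2(\mu)$ to $L^p(\mu)$ once $\sigma\ge\log(p-1)$ (see \cite{Nelson}). This gives the $L^p$ bounds. The gradient bounds follow from Duhamel's formula and the estimate $\|\nabla e^{\sigma\cL}g\|_p\le C\min\{\|\nabla g\|_p,\sigma^{-1/2}\|g\|_p\}$ for $\sigma\le1$. \qed

\begin{lemma}\label{modes}
Suppose that $D_\tau=\cL D+VD+f$, where $V$ is bounded and $\|V\|_4\le\eta(\tau)\to0$ as $\tau\to-\infty$. Fix $l$, and put $\lambda=1-\frac l2$. Let $X_+$, $X_0$, $X_-$ be the norms of the components of $e^{-\lambda\tau}D$ of degree $<l$, $=l$, $>l$, respectively. Put $X=X_++X_0+X_-$ and $\mathcal E=C\eta X+e^{-\lambda\tau}\|f\|$. If $-\tau$ is large, then
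\[X_+'\ge\tfrac12X_+-\mathcal E,\qquad|X_0'|\le\mathcal E,\qquad X_-'\le-\tfrac13X_-+\mathcal E.\]
\end{lemma}

\textbf{Proof.}
If $h$ is a polynomial of degree at most $l$, then $\|Vh\|\le C\eta\|h\|$. This controls every contribution of $V$, except for $\langle VD_-,D_-\rangle$, where $D_-$ is the component of degree $>l$. The embedding $H^1(\mu)\subset L^2(\mu)$ is compact, and $V$ is bounded and tends to zero in measure. Therefore,
\begin{equation}\label{eq.form}
\langle Vg,g\rangle\le o(1)\,\|g\|_{H^1}^2
\end{equation}
uniformly in $g$. Now $\langle\cL g,g\rangle=\|g\|^2-\|\nabla g\|^2$ and $\|\nabla D_-\|^2\ge\frac{l+1}2\|D_-\|^2$. Hence $\langle(\cL+V)D_-,D_-\rangle\le(\lambda-\frac13)\|D_-\|^2$. \qed

\medskip
Let $u$ be a nonstationary global solution. For $\tau\le0$, we have $|W|\le C(1+|y|)^{2\alpha}$. By Proposition \ref{blowdown}, $W\to0$ in $C^\infty_{\rm loc}$ and in every $L^p(\mu)$ with $p<\infty$.

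\begin{proposition}\label{first}
There is an orthogonal projection $\Pi$ such that, for $s$ large and $2\le p<\infty$,
\[\Big\|W-\frac{h_\Pi}{4qs}\Big\|\le Cs^{-\frac74},\qquad\|W\|_{W^{1,p}}\le C_ps^{-1}.\]
\end{proposition}

\textbf{Proof.}
By Lemma \ref{smoothing}, it suffices to prove the first inequality. We may assume that $W(\tau)\not\equiv0$ for all large $-\tau$. We apply Lemma \ref{modes} with $D=W$, $V=F(W)/W$, $f=0$, and $l=2$. Here, $|V|\le C\min\{1,|W|\}$. Lemma \ref{MZ} leaves two cases. If $\|W\|=O(e^{3\tau/8})$, we take $\Pi=0$.

In the other case, $X_++X_-=o(X_0)$, and hence $X_0'=o(X_0)$. Lemma \ref{smoothing} gives $\|W\|_p\le C_pX_0$. So we may use $\eta=CX_0$, and the last part of Lemma \ref{MZ} yields $\|W-P_2W\|\le CX_0^2$. Write $P_2W=h_B$. From \eqref{eq.hermite} and the expansion of $F$, we obtain
\[B'=4qB^2+O(|B|^3).\]
Thus, $\tr B$ is strictly increasing. Since it tends to $0$ as $\tau\to-\infty$, it is positive. The largest eigenvalue $\nu$ of $B$ is therefore comparable to $|B|$, and it satisfies $\nu'=(4q+o(1))\nu^2$ almost everywhere. It follows that $|B|\le C/s$.

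The bounded matrix $Z=4qsB$ satisfies
\[\frac{dZ}{d\sigma}=Z-Z^2+O(e^{-\sigma}),\qquad\sigma=\log s.\]
Each eigenvalue of $Z$ satisfies the corresponding scalar equation almost everywhere, so it converges to $0$ or to $1$. The linearizations at these two points have coefficients $1$ and $-1$. Hence, the rate of convergence is $O(e^{-3\sigma/4})$. This gives $Z-Z^2=O(e^{-3\sigma/4})$. Integrating the equation for $Z$, we conclude that $Z=\Pi+O(s^{-3/4})$ for a symmetric matrix $\Pi$ with $\Pi^2=\Pi$. \qed

\medskip
Interior estimates show that all derivatives of $W$ are $O(1/s)$ on compact sets. By interpolation, and since $q\alpha=\beta$,
\begin{equation}\label{eq.profile}
s\,\bar\varphi\to\frac{h_\Pi}{4\beta}\quad\text{in $C^\infty_{\rm loc}$ and in $L^p(\mu)$ for all $p<\infty$.}
\end{equation}
In particular, $v_t\to-1$ uniformly for $|x|\le L\sqrt{-t}$, for each fixed $L$.

\section{Refined analysis of the neutral mode}\label{sec.neutral}

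The next order is easier to compute in terms of $v$. Fix $\Phi\in C_c^\infty((-1,\infty))$ with $\Phi(r)=(1+r)^{1/\alpha}-1$ for $|r|\le\frac12$. We put $\varphi=\Phi(W)$. Then $\varphi=\bar\varphi$ where $|W|\le\frac12$, and $|W-\alpha\varphi|\le CW^2$ everywhere. We decompose
\[\varphi=c(\tau)+\zeta(\tau)\cdot y+h_{A(\tau)}+R,\]
where $R$ is the component of degree at least $3$. The following lemma will be used both for ancient solutions and on finite intervals.

\begin{lemma}\label{ode}
Let $\mathcal I\subset(-\infty,-2]$ be a closed interval on which $\|W\|_{W^{1,p}}\le K_p/s$ for all $p<\infty$, and $|c|+|\zeta|\le2s^{-3/2}$. If $\mathcal I$ has a left endpoint $-s_0$, assume that $\|R\|_{H^1}\le s_0^{-3}$ there. Then $\|R\|_{H^1}\le Cs^{-9/4}$, $|c'-c|\le Cs^{-2}$, and
\begin{equation}\label{eq.ode}
A'=4\beta A^2-32\beta A^3-8\beta\tr(A^2)\,A+O(s^{-\frac{13}4}).
\end{equation}
Suppose in addition that $\Pi$ is an orthogonal projection of rank $k$, and that $Y:=A-\omega_k\Pi$ satisfies $|Y|\le Ks^{-7/4}$. Then
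\begin{equation}\label{eq.Y}
\frac{dY}{ds}=-\frac{\Pi Y+Y\Pi}s+O(s^{-\frac{13}4}).
\end{equation}
The constants depend only on $n$, $q$, $K$, and the $K_p$.
\end{lemma}

\textbf{Proof.}
Let $N=\varphi_\tau-\cL\varphi$. Where $|W|\le\frac12$, equation \eqref{eq.v} gives $N=\beta|\nabla\varphi|^2/(1+\varphi)$. The remaining set has measure at most $(2K_p/s)^p$ for every $p$, and $|N|\le C(1+|\nabla W|^2)$ there. Hence,
\[\|N-\beta(1-\varphi)|\nabla\varphi|^2\|\le Cs^{-4},\qquad\|N\|\le Cs^{-2}.\]
This proves the estimate for $c'-c$. On functions of degree at least $3$, we have $\|e^{\sigma\cL}g\|_{H^1}\le C(1+\sigma^{-1/2})e^{-\sigma/2}\|g\|$. So Duhamel's formula gives $\|R\|_{H^1}\le Cs^{-2}$.

It follows that $\|\varphi-h_A\|_{H^1}\le Cs^{-3/2}$. Interpolating with the bound $C/s$ in $W^{1,6}$, we get $\|\nabla(\varphi-h_A)\|_3\le Cs^{-5/4}$. Therefore, $\|N-\beta|\nabla h_A|^2\|\le Cs^{-9/4}$. Since $|\nabla h_A|^2$ has degree $2$, a second use of Duhamel's formula gives $\|R\|_{H^1}\le Cs^{-9/4}$.

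We now compute $h_{A'}=P_2N$. We have $|\nabla\varphi|^2=|\zeta+2Ay|^2+\nabla R\cdot(2\nabla\varphi-\nabla R)$, so
\[P_2(|\nabla\varphi|^2)=4h_{A^2}+O(s^{-\frac{13}4}).\]
Moreover, by \eqref{eq.hermite},
\[P_2(\varphi|\nabla\varphi|^2)=P_2(h_A|\nabla h_A|^2)+O(s^{-\frac72})=32h_{A^3}+8\tr(A^2)h_A+O(s^{-\frac72}).\]
This proves \eqref{eq.ode}. Finally, the function $\omega_k$ satisfies
\[\omega_k'=4\beta\omega_k^2-8\beta(k+4)\omega_k^3+O(s^{-4}\log^2s).\]
So $\omega_k\Pi$ also solves \eqref{eq.ode}. Subtracting the two equations gives \eqref{eq.Y}. \qed

\begin{proposition}\label{second}
Let $u$ be a nonstationary global solution, and let $\Pi$ be as in Proposition \ref{first}. There is a symmetric matrix $M=\Pi M\Pi$ such that $A=\omega_k\Pi+s^{-2}M+O(s^{-9/4})$. Moreover, for each $L$,
\[\tfrac12\nabla^2v=\omega_k\Pi+s^{-2}M+o(s^{-2})\quad\text{uniformly for }|x|\le L\sqrt{-t}.\]
In particular, $\Pi$ and $M$ do not change under translations in space-time.
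\end{proposition}

\textbf{Proof.}
Proposition \ref{first} implies $|c|+|\zeta|+|Y|\le Cs^{-7/4}$, so Lemma \ref{ode} applies for large $s$. Put $\Pi^\perp=I-\Pi$. By \eqref{eq.Y}, the three matrices
\[s^2\,\Pi Y\Pi,\qquad s\,\Pi Y\Pi^\perp,\qquad\Pi^\perp Y\Pi^\perp\]
have derivatives $O(s^{-5/4})$, $O(s^{-9/4})$, and $O(s^{-13/4})$, respectively. The first one converges to a matrix $M$, and the other two tend to zero. This gives the expansion of $A$.

On a fixed ball in $y$, we have $\nabla_x^2v=2A+\nabla^2R$ for large $s$. There, all derivatives of $R$ are $O(1/s)$, while $\|R\|\le Cs^{-9/4}$. By interpolation, $\nabla^2R=o(s^{-2})$. \qed

\section{The difference of two solutions}\label{sec.difference}

Let $\Pi$ be given, with range $E$. Let $\cH_{l,j}\subset\cH_l$ be spanned by the products of a Hermite polynomial of degree $j$ on $E$ and one of degree $l-j$ on $E^\perp$. Multiplication by $y_i^2-2$ changes the degree in $y_i$ by $0$ or $\pm2$, and the three-term recurrence gives
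\begin{equation}\label{eq.number}
P_l(h_\Pi\,h)=4j\,h\qquad\text{for }h\in\cH_{l,j}.
\end{equation}

\begin{proposition}\label{difference}
Let $u_1$ and $u_2$ be distinct nonstationary global solutions with the same projection $\Pi$. Then there are integers $0\le j\le l\le2$ and a nonzero $h\in\cH_{l,j}$ such that
\[s^j\,(-t)^{-\frac l2}\,(v_1-v_2)(\sqrt{-t}\,y,t)\to h(y)\]
in $C^\infty_{\rm loc}$ as $t\to-\infty$.
\end{proposition}

\textbf{Proof.}
Let $D=W_1-W_2$, and let $\Omega$ be the set where $\min\{W_1,W_2\}<-\frac12$. The functions $\bar\varphi_i$ are convex in $y$, so \eqref{eq.profile} gives $\bar\varphi_i\ge-C(1+|y|)/s$. Hence, $\Omega\subset\{|y|\ge s/C\}$ for large $s$.

Put $V=(F(W_1)-F(W_2))/D$ and $f=0$ outside $\Omega$, with $V=\frac{dF}{dr}(W_1)$ where $D=0$. On $\Omega$, put $V=0$ and $f=F(W_1)-F(W_2)$. Then $D_\tau=\cL D+VD+f$, and $V$ is bounded. Outside $\Omega$, we have $V=\frac q2(W_1+W_2)+O(W_1^2+W_2^2)$. Proposition \ref{first} implies
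\[\|V\|_4\le\frac Cs,\qquad\Big\|V-\frac{h_\Pi}{4s}\Big\|\le Cs^{-\frac74},\qquad\|f\|\le Ce^{-s^2/C}.\]

We consider $l=2,1,0$ in turn. Put $\lambda=1-\frac l2$, and suppose that
\begin{equation}\label{eq.induction}
\|D\|=O(e^{(\lambda-\frac18)\tau}).
\end{equation}
This is true for $l=2$. Take the quantities of Lemma \ref{modes}, and replace $X_+$ by $X_++e^\tau$. This absorbs the term involving $f$, so Lemma \ref{MZ} applies with $\eta=C/s$. There are two cases.

\textit{Case 1:} $X_++e^\tau+X_-\le CX_0/s$. Let $d=e^{-\lambda\tau}P_lD$. By \eqref{eq.number},
\[\frac{d}{ds}\,d=-\frac1s\,Jd+O(s^{-\frac74})\,\|d\|,\]
where $J$ is multiplication by $j$ on $\cH_{l,j}$. We write the error as an integrable matrix applied to $d$. By Levinson's theorem \cite[Theorem 1.3.1]{Eastham}, this linear system has a basis of solutions $s^{-j_i}(e_i+o(1))$, where $e_i\in\cH_{l,j_i}$ is an eigenbasis of $J$. Since $d\neq0$, there is a $j$ such that $s^je^{-\lambda\tau}D$ converges in $L^2(\mu)$ to a nonzero element of $\cH_{l,j}$. On a fixed ball, $f=0$ for large $s$, and all derivatives of $V$ are bounded. So the convergence also holds in $C^\infty_{\rm loc}$. Since $v_1-v_2=(-t)(\alpha^{-1}+o(1))D$ locally smoothly in $y$, the assertion follows.

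\textit{Case 2:} $\|D\|=O(e^{(\lambda+\frac38)\tau})$. If $l\ge1$, this is \eqref{eq.induction} for $l-1$, and we repeat the argument. If $l=0$, we have $\|D\|=O(e^{11\tau/8})$. Since $dF/dr\le\beta$,
\[\tfrac12(\|D\|^2)'\le\|D\|^2-\|\nabla D\|^2+\langle(V+\beta1_\Omega)D,D\rangle\le\tfrac54\|D\|^2\]
for large $s$. In the last step, we applied \eqref{eq.form} to $V+\beta1_\Omega$. Thus, $\|D(\tau)\|\le e^{5(\tau-\sigma)/4}\|D(\sigma)\|$ for $\sigma<\tau$. Letting $\sigma\to-\infty$, we find that $D$ vanishes for all large $s$. By forward uniqueness, $u_1=u_2$, which we have excluded. \qed

\medskip
In the next two proofs, error terms are uniform for $|x|\le L\sqrt{-t}$, where $L$ is arbitrary. By \eqref{eq.profile}, each nonstationary global solution satisfies
\begin{equation}\label{eq.shift}
v(x+e,t)-v(x,t)=\frac{\Pi e\cdot x}{2\beta s}+o\Big(\frac{\sqrt{-t}}s\Big)\qquad\text{for fixed }e\in\R^n.
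\end{equation}

\begin{proposition}\label{slope}
For each nonstationary global solution, there is a vector $b\in E^\perp$ such that $(I-\Pi)\nabla v(x,t)\to b$ for every $x$. Moreover, $v(x+e,t+b\cdot e)=v(x,t)$ for all $e\in E^\perp$.
\end{proposition}

\textbf{Proof.}
Let $e\in E^\perp$. We apply Proposition \ref{difference} to $v(\cdot+e,\cdot)$ and $v$. By \eqref{eq.shift}, either the two solutions agree, or $l=0$. In both cases, $v(x+e,t)-v(x,t)=\ell(e)+o(1)$ for a constant $\ell(e)$. The function $\ell$ is additive. It is also convex, being a limit of convex functions. So $\ell(e)=b\cdot e$ for some $b\in E^\perp$. Pointwise convergence of convex functions to a linear function implies convergence of their gradients, which proves the first claim.

Since $v_t\to-1$, we obtain $v(x+e,t+b\cdot e)-v(x,t)=o(1)$. By Proposition \ref{difference}, this difference vanishes identically. \qed

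\medskip
Propositions \ref{second} and \ref{slope} prove Theorem \ref{thm.main}(i). They also show that the triple is invariant under translations. The next result completes the proof of Theorem \ref{thm.main}(ii).

\begin{proposition}\label{unique}
Two nonstationary global solutions with the same triple differ by a translation.
\end{proposition}

\textbf{Proof.}
We may assume that the solutions are distinct. Let $l$, $j$, $h$ be given by Proposition \ref{difference}. If $l=2$, then $s^j\nabla^2(v_1-v_2)(0,t)\to\nabla^2h\neq0$ with $j\le2$. This is impossible, as both solutions have the same $M$. If $l=1$ and $j=0$, then $\nabla(v_1-v_2)(0,t)$ converges to a nonzero vector in $E^\perp$. This is impossible, as both have the same $b$.

If $l=j=1$, then $h=a\cdot y$ with $a\in E$. Replace $v_2$ by $v_2(x+2\beta a,t)$. By \eqref{eq.shift}, the new difference is $o(\sqrt{-t}/s)$. So either it vanishes, or it falls under the case $l=0$.

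If $l=0$, then $v_1-v_2=h+o(1)$ for a constant $h$. Replace $v_2$ by $v_2(x,t-h)$. The new difference is $o(1)$, and so it vanishes by Proposition \ref{difference}. \qed

\section{Existence of solutions with prescribed invariants}\label{sec.existence}

Fix an admissible triple $(\Pi,M,b)$. We choose a large number $s_1$, and then $s_0\gg s_1$. Constants may depend on the triple, but not on $s_0$ or $s_1$. Put $\Lambda=e^{s_0}$ and $A_0=\omega_k(s_0)\Pi+s_0^{-2}M\ge0$. For $|\theta|\le2s_0^{-3/2}$, consider the convex polynomial
\[P(x)=\Lambda\,(1+\theta-2\tr A_0)+A_0x\cdot x+b\cdot x.\]
Let $u$ be the solution of \eqref{eq.u} for $t\ge-\Lambda$ with $v(\cdot,-\Lambda)=P_+$. It is invariant under the reflection $x\mapsto x-2\Pi x$. The parameter $\theta$ will be chosen by shooting.

\begin{lemma}\label{comparison}
If $e\in E^\perp$ and $b\cdot e\ge0$, then
\[v(x,t)\le v(x+e,t)\le v(x,t)+b\cdot e,\qquad v(x,t)\le v(x+e,t+b\cdot e).\]
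\end{lemma}

\textbf{Proof.}
The first two inequalities hold at $t=-\Lambda$. The first is preserved by the comparison principle. For the second, let $\Psi(r)=(r^{1/\alpha}+b\cdot e/\alpha)^\alpha$. This function is concave, and $r^q\,d\Psi/dr=\Psi^q$. So $\Psi(u+\varepsilon)$ is a supersolution of \eqref{eq.u} for each $\varepsilon>0$, and the second inequality is preserved too.

Since $P$ is convex, the function $((P-t-\Lambda)_+/\alpha)^\alpha$ is a weak subsolution. Therefore,
\[v(x+e,-\Lambda+b\cdot e)\ge(P(x+e)-b\cdot e)_+=v(x,-\Lambda).\]
The last inequality of the lemma follows by comparison. \qed

\medskip
We use the notation of Section \ref{sec.neutral}, with $Y=A-\omega_k\Pi$. The function $\varphi$ is a Lipschitz function of $v/(-t)$. Lemma \ref{comparison} thus gives $|(I-\Pi)\nabla\varphi|\le Ce^{-s/2}$. We have $\zeta=\int\nabla\varphi\,d\mu$ and $A=\frac14\int y\otimes\nabla\varphi\,d\mu$, and $\Pi\zeta=0$ by the reflection symmetry. Hence,
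\begin{equation}\label{eq.perp}
|\zeta|+|Y-\Pi Y\Pi|\le Ce^{-s/2}.
\end{equation}

\begin{proposition}\label{trapped}
Let $K=1+\|h_\Pi\|/(4q)$. If $s_1$ is sufficiently large, then for each large $s_0$ there is a $\theta$ such that
\begin{equation}\label{eq.trap}
\|W\|\le Ks^{-1},\qquad|Y|\le s^{-\frac74},\qquad|c|\le s^{-\frac32}
\end{equation}
for $-s_0\le\tau\le-s_1$. On this interval, $Y=s^{-2}M+O(s^{-9/4})$.
\end{proposition}

\textbf{Proof.}
At $\tau=-s_0$, we have $\|W\|_{W^{1,p}}\le C_p/s_0$. Moreover, $\varphi$ agrees with $\theta+h_{A_0}+e^{-s_0/2}\,b\cdot y$ for $|y|\le\sqrt{s_0}/C$. So the two functions differ by $O(e^{-s_0/C})$ in $H^1(\mu)$. In particular, the first two inequalities in \eqref{eq.trap} are strict at the initial time.

Suppose that \eqref{eq.trap} holds up to some time $\tau\le-s_1$. By Lemma \ref{smoothing} and \eqref{eq.perp}, Lemma \ref{ode} applies up to that time. Integrating the equation for $s^2\Pi Y\Pi$ from $s_0$ to $s$, and using \eqref{eq.perp}, we obtain $Y=s^{-2}M+O(s^{-9/4})$. Since $\|W-\alpha\varphi\|\le Cs^{-2}$, it follows that $\|W-h_\Pi/(4qs)\|\le Cs^{-3/2}$. If $s_1$ is large, the first two inequalities in \eqref{eq.trap} therefore remain strict.

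So the solution can leave the region \eqref{eq.trap} only at a time when $s^{3/2}c=\pm1$. At such a time, Lemma \ref{ode} gives $(s^{3/2}c)'=\pm1+O(s^{-1/2})$, so the exit is transverse. Suppose that \eqref{eq.trap} fails on $[-s_0,-s_1]$ for every $\theta$. Consider the sign of $c$ at the exit time, which we take to be $-s_0$ if \eqref{eq.trap} fails initially. By transversality and continuous dependence, this sign is a locally constant function of $\theta$. But it takes opposite values at $\theta=\pm2s_0^{-3/2}$, a contradiction. \qed

\medskip
\textbf{Proof of Theorem \ref{thm.main}(iii).}
Consider the solutions given by Proposition \ref{trapped}, and let $z=(0,-e^{s_1})$. Since $u$ is subcaloric, \eqref{eq.trap} bounds $u(z)$ independently of $s_0$. Comparison with the heat equation gives $u\le C(\Lambda+|x|^2)^\alpha$ for $-\Lambda\le t\le0$. We apply Lemma \ref{growth} with $m=2\alpha$ and $R=\frac12\sqrt\Lambda$. This yields $u\le C(s_1)(1+r^{2\alpha})$ on $Q_r(z)$ for all $r\le R$.

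Along a sequence $s_0\to\infty$, the solutions therefore converge to an ancient solution of polynomial growth, which we extend to a global solution. The limit satisfies \eqref{eq.trap} for $\tau\le-s_1$, so it is not stationary. It also satisfies $A=\omega_k\Pi+s^{-2}M+O(s^{-9/4})$. By Proposition \ref{second}, its first two invariants are $\Pi$ and $M$. Finally, Lemma \ref{comparison} gives
\[v(x,t-b\cdot e)-v(x,t)\le v(x+e,t)-v(x,t)\le b\cdot e\]
for $e\in E^\perp$ with $b\cdot e\ge0$. The left hand side tends to $b\cdot e$ as $t\to-\infty$. Hence, the third invariant is $b$. \qed

\section{Asymptotics of the free boundary}\label{sec.boundary}

Let $u$ be a nonstationary global solution. By Proposition \ref{slope}, $v(x,t)=v(\Pi x,t-b\cdot x)$. For $x\in E$, define
\[T(x)=\inf\{t:v(x,t)=0\}\in(-\infty,\infty].\]
Since $v$ is convex and nonincreasing in $t$, the function $T$ is convex, and $\{u=0\}=\{t\ge b\cdot x+T(\Pi x)\}$. It remains to show that $T$ is finite and to find its growth.

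\begin{lemma}\label{barrier}
Let $c_0=(1+2n+4\beta)^{-1}$. If $v\le c_0\rho^2$ on $Q_\rho(z_0)$, then $v(z_0)=0$.
\end{lemma}

\textbf{Proof.}
Write $z_0=(x_0,t_0)$ and $\bar v=c_0(|x-x_0|^2+t_0-t)$. The function $(\bar v/\alpha)^\alpha$ is a supersolution of \eqref{eq.u}. It dominates $u$ on the parabolic boundary of $Q_\rho(z_0)$, and it vanishes at $z_0$. \qed

\begin{proposition}\label{T}
If $k\ge1$, then $T(x)=(1+o(1))\,|x|^2/(8\beta\log|x|)$ as $x\in E$, $|x|\to\infty$.
\end{proposition}

\textbf{Proof.}
Fix a large number $L$. Given $x\in E$ with $|x|$ large, put
\[t_1=-\frac{|x|^2}{L^2},\qquad s=\log(-t_1),\qquad t_2=\frac{|x|^2}{4\beta s},\qquad y_0=\frac x{\sqrt{-t_1}}.\]
Then $|y_0|=L$, $s=(2+o(1))\log|x|$, and $t_2=o(-t_1)$. Using $v_t\ge-1$ and \eqref{eq.profile}, we obtain
\[T(x)\ge t_1+v(x,t_1)=(1-2kL^{-2}+o(1))\,t_2.\]

For the upper bound, consider $w=(v+t-t_2)_+$ for $t\le t_2$. Where $w>0$, we have $w\le v$, and so $w_t-\Delta w\le\beta|\nabla w|^2/w$. As $\beta=\alpha-1$, the function $w^\alpha$ is subcaloric. Note that $w(\cdot,t_2)=v(\cdot,t_2)$ and
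\[w(\sqrt{-t_1}\,y,t_1)=L^{-2}t_2\,(4\beta s\,\bar\varphi-L^2)_+.\]
Let $|x'-x|\le\sqrt{t_2}$. In the variable $y$, the heat kernel from $(x',t_2)$ back to time $t_1$ is a Gaussian measure with center $y_0+o(1)$ and covariance $(2+o(1))I$. For fixed $L$, its density with respect to $\mu$ is bounded in $L^2(\mu)$. Thus, \eqref{eq.profile} gives
\[v(x',t_2)\le L^{-2}t_2\,\big(\|h_\Pi(y_0+\cdot)-L^2\|_\alpha+o(1)\big)\le C_1L^{-1}t_2.\]
Here, $C_1$ is independent of $L$, because $h_\Pi(y_0+y)-L^2=2y_0\cdot y+h_\Pi(y)$.

Put $\rho^2=C_1t_2/(c_0L)$, which is at most $t_2$ if $L$ is large. Since $v_t\le0$, we have $v\le c_0\rho^2$ on $Q_\rho(x,t_2+\rho^2)$. Lemma \ref{barrier} gives $T(x)\le(1+C_1/(c_0L))\,t_2$. The assertion follows because $L$ is arbitrary. \qed

\medskip
\textbf{Proof of Theorem \ref{thm.shape}.}
If $k\ge1$, then $T$ is finite outside a bounded subset of $E$ by Proposition \ref{T}. By convexity, it is finite everywhere. If $k=0$, then $v$ is a function of $t-b\cdot x$. As $t\to\infty$, it decreases locally uniformly to a constant solution, which must be zero. Lemma \ref{barrier} now shows that $T(0)$ is finite. \qed

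\appendix

\section{A lemma of Merle--Zaag type}\label{sec.appendix}

The following is a quantitative variant of \cite[Lemma A.1]{MZ}.

\begin{lemma}\label{MZ}
Let $X_+,X_0,X_-\ge0$ be locally Lipschitz functions on $(-\infty,\tau_0]$. Assume that their sum $X$ is positive, that $X=O(e^{-\tau/8})$, and that
\[X_+'\ge\tfrac12X_+-\eta X,\qquad|X_0'|\le\eta X,\qquad X_-'\le-\tfrac13X_-+\eta X\]
almost everywhere, where $0<\eta(\tau)\to0$ as $\tau\to-\infty$. Then either $X=O(e^{3\tau/8})$, or $X_++X_-=o(X_0)$. In the second case, if $\eta(\sigma)\le Ce^{|\sigma-\tau|/8}\eta(\tau)$ for all large $-\sigma$ and $-\tau$, then $X_++X_-=O(\eta X_0)$.
\end{lemma}

\textbf{Proof.}
Fix $\varepsilon\in(0,1)$, and let $-\tau$ be large depending on $\varepsilon$. Consider $g=X_--\varepsilon(X_++X_0)$. Wherever $g\ge0$, we have $g'\le-\frac14X_-<0$ and $X_-'\le-\frac14X_-$. So if $g\ge0$ at one time, then $g\ge0$ at all earlier times, and $X_-$ grows at least like $e^{-\tau/4}$. This is excluded. Hence, $X_-=o(X_++X_0)$.

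Next, consider $g=X_+-\varepsilon X_0$. Wherever $g\ge0$, we have $g'>0$ and $X_+'\ge\frac38X_+$. So either $g\ge0$ for all large $-\tau$, or $g<0$ for all large $-\tau$. If the former holds for some $\varepsilon$, then $X\le CX_+=O(e^{3\tau/8})$. Otherwise, $X_++X_-=o(X_0)$.

In the second case, the ratios $\xi_\pm=X_\pm/X_0$ are at most $1$ for $\tau\le\tau_1$, say. They satisfy $\xi_+'\ge\frac12\xi_+-6\eta$ and $\xi_-'\le-\frac13\xi_-+6\eta$. Integration gives
\[\xi_+(\tau)\le e^{\frac{\tau-\tau_1}2}+6\int_\tau^{\tau_1}e^{\frac{\tau-\sigma}2}\eta(\sigma)\,d\sigma,\qquad\xi_-(\tau)\le6\int_{-\infty}^\tau e^{\frac{\sigma-\tau}3}\eta(\sigma)\,d\sigma.\]
Under the additional assumption on $\eta$, both right hand sides are $O(\eta(\tau))$. \qed

\end{document}
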